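\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\con}{\mathfrak c}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Separable retracts of $\omega^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

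\begin{abstract}
We construct in $\mathsf{ZFC}$ a separable closed subset of $\omega^*$ which is a retract of $\omega^*$ but not of $\beta\omega$. This answers a question of Hart and van Mill. The set can be chosen to admit no bounded linear extension operator to $\beta\omega$, and it can also be chosen to admit a regular one. The first version gives a countable intersection $\cI$ of maximal ideals for which $c_{0,\cI}$ is not complemented in $\ell_\infty$. We also prove that whenever $c_{0,\cI}$ is complemented, it is the range of a projection of norm $2$, which answers a question of Rinc\'on-Villamizar, Ronchim and Uzc\'ategui Aylwin. The examples are built from slaloms and a coherent sequence of injections.
\end{abstract}

\maketitle

\section{Introduction}

Every retract of $\beta\omega$ is closed and separable. The question whether the converse holds goes back to Maharam's work on liftings (\cite{Maharam}). Consistent counterexamples were found by Talagrand (\cite{Talagrand}) and Szyma\'nski (\cite{Szymanski}), and then Shapiro (\cite{Shapiro}) and Simon (\cite{Simon}) independently gave counterexamples in $\mathsf{ZFC}$. Every nonempty separable closed subset of $\beta\omega$ is homeomorphic to a retract, so these results are about the position of a set and not about its topological type.

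Less is known about retracts of $\omega^*=\beta\omega\setminus\omega$. A subset of $\omega^*$ which is a retract of $\beta\omega$ is of course a retract of $\omega^*$. In their list of problems on $\beta\omega$, Hart and van Mill ask whether the following converse is true (see the comments on \cite[Question 23]{HvM}): \emph{every separable retract of $\omega^*$ is a retract of $\beta\omega$.} Under $\mathsf{CH}$ every nonempty closed $P$-set in $\omega^*$ is a retract of $\omega^*$ (see \cite{vanMill}). This source of retracts is of no use in $\mathsf{ZFC}$, since there may be no ccc closed $P$-sets at all (\cite{FSZ}).

We show in $\mathsf{ZFC}$ that the answer is negative (Theorem \ref{main}). Thus the sets whose existence was proved by Shapiro and Simon can be required to be retracts of $\omega^*$.

Our example fails to be a retract even in the linear sense: it has no bounded linear extension operator to $\beta\omega$. This is related to the problem of describing the ideals $\cI$ on $\omega$ for which the space $c_{0,\cI}$ of bounded $\cI$-null sequences is complemented in $\ell_\infty$ (see \cite{Leonetti}, \cite{Kania}, \cite{RU}). We prove that a closed subset of $\beta\omega$ with a bounded extension operator always has a regular one (Theorem \ref{regular}). Consequently, the complementation constant of a complemented $c_{0,\cI}$ is always $2$, which answers \cite[Question 5.12]{RRU} (Corollary \ref{two}). We also obtain a countable intersection $\cI$ of maximal ideals with $c_{0,\cI}$ uncomplemented (Corollary \ref{ideal}). This contradicts a characterization of complemented ideals stated in recent preprints, see Remark \ref{conflict}.

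Finally, a variant of the construction gives a separable retract of $\omega^*$ which has a regular extension operator to $\beta\omega$ and still is not a retract of $\beta\omega$ (Theorem \ref{second}). Here we use an idea of Borodulin-Nadzieja and Inamdar (\cite[Sections 4 and 5.2]{BI}). A random real eventually avoids every summable slalom, and so one can approximate Dirac measures by fixing an initial segment and randomizing the tail.

Both examples are Stone spaces of complete Boolean algebras which are increasing unions of $\omega_1$ subalgebras. We map the subalgebras into $\cP(\omega)$ by homomorphisms which agree modulo finite sets, and this yields a retraction of $\omega^*$. The homomorphisms follow an Aronszajn tree embedded in $\cP(\omega)/\Fin$, a device used by Dow for his non-trivial copy of $\omega^*$ (\cite{Dow}). Slaloms force any retraction of $\beta\omega$ to be controlled by a map between two fixed countable sets. There are only $\con$ such maps, and we dispose of them one at a time by Kunen's method of independent families (\cite{Kunen72}), which also underlies Simon's example.

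\section{Notation and basic facts}

It will be convenient to replace $\omega$ by another countably infinite set $N$, and to write $\beta N$ and $N^*$. ``Almost all'' means ``all but finitely many'', unless a measure is mentioned, and $=^*$, $\subseteq^*$ have the corresponding meaning. The class of $E\subseteq N$ in $\cP(N)/\Fin$ is $[E]$. All filters on $N$ which we construct contain the cofinite sets. By $\RO(Z)$ we denote the complete Boolean algebra of regular open subsets of $Z$. We identify elements of a Boolean algebra with clopen subsets of its Stone space. Measures on compact spaces are Radon, and Banach spaces are real.

For a nonempty closed $K\subseteq\beta N$ and $E\subseteq N$ let $\pi_K(E)=\overline E\cap K$. Then $\pi_K$ is a homomorphism of $\cP(N)$ onto the algebra of clopen subsets of $K$. An \emph{extension operator} for $K$ is a bounded linear map $T\colon C(K)\to C(\beta N)=\ell_\infty(N)$ such that $Tf\res K=f$ for all $f$. It is \emph{regular} if it is positive and $T1=1$, that is, if $Tf(n)=\int f\,d\mu_n$ for some probability measures $\mu_n$ on $K$. We then say that $(\mu_n)_{n\in N}$ is an \emph{extending sequence}. If $r\colon\beta N\to K$ is a retraction, then $(\delta_{r(n)})_n$ is an extending sequence.

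\begin{lem}\label{extending}
Let $(\mu_n)_{n\in N}$ be probability measures on $K$. If they form an extending sequence, then
\[ \pi_K(\{n\colon\mu_n(b)>c\})=b \]
for every clopen $b\subseteq K$ and every $0<c<1$. Conversely, if the inclusion $\supseteq$ holds for all such $c$ and all $b$ from some $\pi$-base of clopen sets, then the sequence is extending.
\end{lem}

\begin{proof}
Let $g_b(p)=\lim_{n\to p}\mu_n(b)$ for $p\in K$. The sequence is extending if and only if $g_b=\chi_b$ for every clopen $b$, which gives the first part. Under the assumption of the second part, $g_b=1$ on $b$ for $b$ in the $\pi$-base. So for any clopen $b$ the continuous function $g_b$ equals $1$ on a dense subset of $b$, and hence on $b$. Applying this also to $K\setminus b$ we get $g_b=\chi_b$.
\end{proof}

We will obtain retracts from Sikorski's theorem (see \cite{Koppelberg}): a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.

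\begin{lem}\label{retract}
Let $\fB$ be a complete Boolean algebra, $\varphi\colon\fB\to\cP(N)/\Fin$ a homomorphism and $\cF$ a filter on $N$ containing the cofinite sets. Assume that $\varphi(b)\wedge[F]\ne0$ whenever $b\ne0$ and $F\in\cF$. Then the Stone space of $\fB$ can be identified with a retract $K$ of $N^*$ in such a way that $\pi_K(F)=K$ for $F\in\cF$, and $\pi_K(E)=b$ whenever $[E]=\varphi(b)$.
\end{lem}

\begin{proof}
The map $\varphi$ induces an embedding of $\fB$ into $\cP(N)/\cF$. Extending its inverse we get a surjective homomorphism $\pi\colon\cP(N)\to\fB$ such that $\pi(F)=1$ for $F\in\cF$ and $\pi(E)=b$ whenever $[E]=\varphi(b)$. The dual of $\pi$ embeds the Stone space of $\fB$ into $N^*$, and the dual of $\varphi$ is a left inverse of this embedding.
\end{proof}

We fix a \emph{coherent sequence of injections} $e_\alpha\colon\alpha\to\omega$, $\alpha<\omega_1$. This means that $e_\beta\res\alpha=^*e_\alpha$ for $\alpha<\beta$. Such a sequence exists in $\mathsf{ZFC}$, see the construction of an Aronszajn tree in \cite[Chapter II, \S5]{Kunen80}. Let
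\[ T_\alpha=\{t\in\omega^\alpha\colon t=^*e_\alpha\}. \]
These sets are countable, and for $\alpha<\beta$ restriction maps $T_\beta$ onto $T_\alpha$.

\begin{lem}\label{tree}
There are maps $t_\alpha\colon\omega\to T_\alpha$, $\alpha<\omega_1$, such that $t_\alpha$ takes every value in $T_\alpha$ infinitely often, and for $\alpha<\beta$ we have $t_\beta(m)\res\alpha=t_\alpha(m)$ for almost all $m$.
\end{lem}

\begin{proof}
The map $t_0$ is constant. To get $t_{\alpha+1}$, split each fiber of $t_\alpha$ into infinitely many infinite sets, one for each value at $\alpha$.

Let $\beta$ be a limit ordinal, let $(\alpha_k)$ increase to $\beta$, and let $(v_k)$ list $T_\beta$ with infinite repetitions. Choose $0=m_0<m_1<\cdots$ so that $t_{\alpha_{k+1}}(m)\res\alpha_k=t_{\alpha_k}(m)$ for $m\ge m_{k+1}$, and so that there is $l_k\in[m_k,m_{k+1})$ with $t_{\alpha_k}(l_k)=v_k\res\alpha_k$. For $m\in[m_k,m_{k+1})$ let $t_\beta(m)\in T_\beta$ extend $t_{\alpha_k}(m)$, with $t_\beta(l_k)=v_k$. Then $t_\beta(m)\res\alpha_k=t_{\alpha_k}(m)$ for all $m\ge m_k$, which suffices.
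\end{proof}

We will use several times the Hewitt--Marczewski--Pondiczery theorem, by which a product of at most $\con$ separable spaces is separable.

\section{Spaces built from slaloms}

A \emph{frame} is a pair $(M,\cL)$, where $M=\prod_{j<\omega}M_j$ is a product of finite sets with at least two elements each, and $\cL$ is a nonempty family of sequences $L=(L_j)_j$ with $L_j\subseteq M_j$. We require that $\cL$ is closed under termwise finite intersections and that each $L\in\cL$ has almost all terms nonempty. A probability measure $\nu$ on $M$ is \emph{singular} if there is $L\in\cL$ such that for $\nu$-almost every $s$ the set $\{j\colon s(j)\in L_j\}$ is finite.

We need two frames, in which reals and slaloms play opposite roles. Below, $2^{j+1}$ stands for $\{0,\dots,2^{j+1}-1\}$.

\begin{itemize}
\item In the \emph{capturing frame}, $M_j$ is the family of subsets of $2^{j+1}$ of size at most $j+1$. The members of $\cL$ are given by finite sets $\Phi\subseteq\prod_j2^{j+1}$, through
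\[ L_j=\{v\in M_j\colon f(j)\in v\text{ for all }f\in\Phi\}. \]
\item In the \emph{escaping frame}, $M_j=2^{j+1}$. The members of $\cL$ are given by $L_j=M_j\setminus S(j)$, where $S$ is a \emph{summable slalom}, that is, $S(j)\subseteq M_j$ and $\sum_j|S(j)|/2^{j+1}<\infty$.
\end{itemize}

\begin{lem}\label{singular}
In the capturing frame every probability measure is singular. In the escaping frame every purely atomic probability measure is singular.
\end{lem}

\begin{proof}
In the first case, by averaging, for each $j$ there is $f(j)<2^{j+1}$ with $\nu(\{s\colon f(j)\in s(j)\})\le(j+1)/2^{j+1}$. Take $\Phi=\{f\}$ and apply the Borel--Cantelli lemma. In the second case let $\nu$ be concentrated on $\{s_i\colon i<\omega\}$ and take $S(j)=\{s_i(j)\colon i\le j\}$.
\end{proof}

Until the end of Section \ref{embedding} we work with an arbitrary frame. Fix a countable set $D\subseteq2^\omega$ and maps $u_\gamma\colon D\to M$, $\gamma<\con$, such that
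\begin{equation}\label{dense}
\{(d,(u_\gamma(d))_{\gamma<\con})\colon d\in D\}\text{ is dense in }2^\omega\times M^\con.
\end{equation}
For instance, let $D$ be the union of disjoint countable dense sets $D_k$, and send all of $D_k$ to the $k$-th point of a countable dense subset of $M^\con$. We need infinitely many copies of each coordinate. So let $\Lambda=\con\times\omega$, and for $\lambda=(\gamma,i)$ put $u_\lambda=u_\gamma$ and
\[ G_\lambda=\{(d,u_\lambda(d))\colon d\in D\}\subseteq2^\omega\times M. \]

A \emph{$\lambda$-test} is a sequence $H=(H_j)_{j<\omega}$ of clopen subsets of $2^\omega\times M$ such that
\begin{enumerate}
\item[(T1)] every point of $G_\lambda$ belongs to almost all $H_j$;
\item[(T2)] there is $L\in\cL$ such that $\{(x,s)\colon s(j)\in L_j\}\subseteq H_j$ for all $j$.
\end{enumerate}
The $\lambda$-tests are closed under termwise finite intersections and under replacing terms by larger clopen sets. The sequence constantly equal to $2^\omega\times M$ is the \emph{trivial} test.

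For $A\subseteq\Lambda$ and $\beta\le\omega_1$ let
\[ Z^A_\beta=2^\omega\times M^A\times\omega^\beta,\qquad Z^A=Z^A_{\omega_1}. \]
We write points as $(x,s,y)$, where $s=(s_\lambda)_{\lambda\in A}$. For a finite $a\subseteq A$, a \emph{box with support $a$} is a set
\[ W=\{(x,s)\colon x\in W_*\text{ and }s_\lambda\in W_\lambda\text{ for }\lambda\in a\}, \]
where $W_*\subseteq2^\omega$ and $W_\lambda\subseteq M$ are nonempty clopen sets. Suppose that we are given such a box, a countable $\alpha\le\beta$, a finite partial function $q$ from $\alpha$ to $\omega$, and a $\lambda$-test $H^\lambda$ for each $\lambda\in a$. These data define the \emph{standard set} of \emph{height} $\alpha$ and \emph{support} $a$, which consists of all $(x,s,y)\in Z^A_\beta$ such that $(x,s)\in W$, $q\subseteq y$, and for every $\xi\in\alpha\setminus\dom q$
\begin{equation}\label{standard}
y(\xi)=e_\alpha(\xi)\quad\text{or}\quad(x,s_\lambda)\in H^\lambda_{e_\alpha(\xi)}\text{ for all }\lambda\in a.
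\end{equation}

We give $Z^A_\beta$ the topology generated by the standard sets. Trivial tests show that it refines the product topology. Standard sets are nonempty and closed in the product topology, so they are clopen. The same data define a standard set in every $Z^A_\beta$ with $A\supseteq a$ and $\beta\ge\alpha$. These sets are preimages of one another under the natural projections, and we denote them by the same letter.

\begin{lem}\label{base}
The standard sets form a base of $Z^A_\beta$. For every countable $\alpha\le\beta$, so do the standard sets of height at least $\alpha$.
\end{lem}

\begin{proof}
Let $z=(x,s,y)\in U_1\cap\dots\cap U_k$, where $U_i$ is given by $\alpha_i$, $a_i$, $W^i$, $q_i$ and tests $H^{i,\lambda}$. Take any countable $\delta\le\beta$ with $\delta\ge\alpha_i$ for all $i$. We find a standard set $U$ of height $\delta$ with $z\in U\subseteq\bigcap_iU_i$.

Let $J\subseteq\delta$ be a finite set which contains, for each $i$, the domain of $q_i$ and all $\xi<\alpha_i$ with $e_{\alpha_i}(\xi)\ne e_\delta(\xi)$. Put $q=y\res J$ and $a=\bigcup_ia_i$. Choose a box $W\ni(x,s)$ with support $a$ which is contained in each $W^i$ and in each of the finitely many sets
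\[ \{(x',s')\colon(x',s'_\lambda)\in H^{i,\lambda}_{e_{\alpha_i}(\xi)}\},\qquad\lambda\in a_i,\ \xi\in J\cap\alpha_i, \]
to which $(x,s)$ belongs. For $\lambda\in a$ define a $\lambda$-test by
\[ H^\lambda_j=\bigcap\{H^{i,\lambda}_j\colon\lambda\in a_i\text{ and }j\in e_\delta[\alpha_i]\}, \]
the empty intersection being $2^\omega\times M$. Let $U$ be given by these data. For $\xi\in\delta\setminus J$, condition \eqref{standard} for $U$ is the conjunction of the conditions \eqref{standard} for those $U_i$ with $\xi<\alpha_i$. Hence $z\in U$. All other requirements of the sets $U_i$ hold on $U$ by the choice of $q$ and $W$.
\end{proof}

\begin{lem}\label{open}
For $\alpha<\beta\le\omega_1$ the projection $Z^A_\beta\to Z^A_\alpha$ is a continuous open surjection.
\end{lem}

\begin{proof}
Only openness needs a proof. By Lemma \ref{base} it is enough to consider a standard set $U$ of height $\delta\ge\alpha$. Its image is defined by $(x,s)\in W$, $q\res\alpha\subseteq y$, and the conditions \eqref{standard} of $U$ with $\xi<\alpha$. Indeed, such a $y$ can be continued on $\delta\setminus\alpha$ by $q$ where $q$ is defined and by $e_\delta$ elsewhere.

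Let $J$ be the finite set of those $\xi<\alpha$ for which $\xi\in\dom q$ or $e_\delta(\xi)\ne e_\alpha(\xi)$. The conditions with $\xi\in\alpha\setminus J$ define a standard set of height $\alpha$: use the full box and the empty function, and replace $H^\lambda_j$ by $2^\omega\times M$ for $j\in e_\alpha[J]$. The finitely many remaining conditions are clopen in the product topology.
\end{proof}

If $U$ is a standard set with support $a$ and $a'\subseteq a$, let $U|a'$ be the standard set with support $a'$ obtained by forgetting $W_\lambda$ and $H^\lambda$ for $\lambda\in a\setminus a'$.

\begin{lem}\label{free}
Every standard set contains a standard set $U$, of the same height and with the same support $a$, which has the following property. For every $a'\subseteq a$, each point of $U|a'$ can be moved into $U$ by changing only the coordinates $s_\lambda$ with $\lambda\in a\setminus a'$.
\end{lem}

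\begin{proof}
Let $L^\lambda$ witness (T2) for $H^\lambda$. Choose $m$ so that for every $\lambda\in a$ the set $W_\lambda$ depends only on coordinates below $m$, and $L^\lambda_j\ne\emptyset$ for $j\ge m$. Pick $s^*_\lambda\in W_\lambda$ with $s^*_\lambda(j)\in L^\lambda_j$ for all $j\ge m$. Then $(x,s^*_\lambda)\in H^\lambda_j$ for all $x$ and all $j\ge m$.

Obtain $U$ by extending $q$, putting $q(\xi)=e_\alpha(\xi)$ for the finitely many $\xi\in\alpha\setminus\dom q$ with $e_\alpha(\xi)<m$. The definition of $U$ involves only terms $H^\lambda_j$ with $j\ge m$. So it suffices to replace $s_\lambda$ by $s_\lambda^*$ for $\lambda\in a\setminus a'$.
\end{proof}

Call $A\subseteq\Lambda$ a \emph{selector} if it contains at most one element of each set $\{\gamma\}\times\omega$.

\begin{lem}\label{separable}
If $A$ is a selector, then $Z^A$ has a countable dense set of points of the form $(d,(u_\lambda(d))_{\lambda\in A},y)$ with $d\in D$.
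\end{lem}

\begin{proof}
Let $d$ range over $D$ and $y$ over a countable dense subset of the product space $\omega^{\omega_1}$. Given a standard set $U$, use \eqref{dense} to find $d$ such that $(d,(u_\lambda(d))_{\lambda\in A})$ lies in its box. By (T1) and the injectivity of $e_\alpha$, the second alternative in \eqref{standard} fails at this point for only finitely many $\xi$. So the set of those $y$ which complete it to a point of $U$ is nonempty and open in $\omega^{\omega_1}$.
\end{proof}

\section{Embeddings into $\cP(N)/\Fin$}\label{embedding}

From now on $N=\{(m,i)\in\omega\times\omega\colon i\le m\}$. Fix a sequence $(w_i)_{i<\omega}$ in $2^\omega\times M^\Lambda$ which visits every box infinitely often. Using the maps from Lemma \ref{tree} define
\[ r_\alpha\colon N\to Z^\Lambda_\alpha,\qquad r_\alpha(m,i)=(w_i,t_\alpha(m)). \]
For $\alpha<\beta<\omega_1$ the point $r_\beta(n)$ projects to $r_\alpha(n)$ for almost all $n\in N$. For a standard set $U$ of height $\alpha$ let $\wh U=r_\alpha^{-1}[U]$.

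\begin{fact}\label{hats}
Each $\wh U$ is infinite. If a Boolean combination of finitely many standard sets $U_l$ is empty, then the same combination of the sets $\wh U_l$ is finite.
\end{fact}

\begin{proof}
Let $t\in T_\alpha$ agree with $q$ on $\dom q$ and with $e_\alpha$ elsewhere, and choose $i$ with $w_i\in W$. Then $(m,i)\in\wh U$ whenever $m\ge i$ and $t_\alpha(m)=t$. The second assertion holds because $\wh U_l=^*r_\beta^{-1}[U_l]$ for every sufficiently large countable $\beta$.
\end{proof}

The next proposition extends the assignment $U\mapsto[\wh U]$ to a complete algebra.

\begin{prop}\label{completion}
If $A$ is a selector, then there is a homomorphism $\varphi\colon\RO(Z^A)\to\cP(N)/\Fin$ such that $\varphi(U)=[\wh U]$ for every standard set $U$ with support contained in $A$.
\end{prop}

\begin{proof}
Let $\pr_\alpha\colon Z^A\to Z^A_\alpha$ be the projection, and regard $r_\alpha(n)$ as a point of $Z^A_\alpha$ by forgetting the coordinates outside $A$. By Lemma \ref{open}, preimages under the projections commute with closures and interiors. Hence
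\[ \fB_\alpha=\{\pr_\alpha^{-1}[O]\colon O\in\RO(Z^A_\alpha)\},\qquad\alpha<\omega_1, \]
is an increasing chain of subalgebras of $\RO(Z^A)$. Its union is the whole algebra. Indeed, a maximal disjoint family of standard subsets of $b\in\RO(Z^A)$ is countable by Lemma \ref{separable}. So its union is $\pr_\alpha^{-1}[O]$ for some $\alpha<\omega_1$ and some open $O$, and then $b=\pr_\alpha^{-1}[\operatorname{int}\overline O]$.

We construct ultrafilters $\cU_\alpha(n)$ on $\fB_\alpha$, for $n\in N$, such that
\begin{enumerate}
\item[(i)] $\pr_\alpha^{-1}[O]\in\cU_\alpha(n)$ for every clopen $O\subseteq Z^A_\alpha$ containing $r_\alpha(n)$;
\item[(ii)] if $\alpha<\beta$, then $\cU_\alpha(n)\subseteq\cU_\beta(n)$ for almost all $n$.
\end{enumerate}
First note that if $\alpha<\beta$ and $r_\beta(n)$ projects to $r_\alpha(n)$, then $\cU_\alpha(n)$ extends to an ultrafilter on $\fB_\beta$ satisfying (i). To see this, let $O$ be a clopen neighbourhood of $r_\beta(n)$. Its projection contains a clopen neighbourhood $O'$ of $r_\alpha(n)$. Every member of $\cU_\alpha(n)$ meets $\pr_\alpha^{-1}[O']$, and being a preimage under $\pr_\alpha$, it therefore meets $\pr_\beta^{-1}[O]$.

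For $\alpha=0$ take any ultrafilters satisfying (i). Given $\beta>0$, choose $\alpha_0\le\alpha_1\le\dots<\beta$ such that every $\alpha<\beta$ is at most some $\alpha_k$. Choose finite sets $N_0\subseteq N_1\subseteq\cdots$ with union $N$ so that for $n\notin N_k$ the point $r_\beta(n)$ projects to $r_{\alpha_k}(n)$, and $\cU_{\alpha_l}(n)\subseteq\cU_{\alpha_k}(n)$ for all $l\le k$. For $n\in N_{k+1}\setminus N_k$ let $\cU_\beta(n)$ be an extension of $\cU_{\alpha_k}(n)$ satisfying (i). For $n\in N_0$ take any ultrafilter satisfying (i). Then $\cU_{\alpha_l}(n)\subseteq\cU_\beta(n)$ for $n\notin N_l$, and (ii) follows.

For $b\in\fB_\alpha$ put $\varphi(b)=[\{n\colon b\in\cU_\alpha(n)\}]$. By (ii) this does not depend on $\alpha$, so it defines a homomorphism. By (i), applied to $U$ and to its complement, $\varphi(U)=[\wh U]$.
\end{proof}

We now choose the selector, together with a filter to be used in Lemma \ref{retract}. Say that a filter $\cF$ on $N$ is \emph{$A$-dense} if it contains the cofinite sets and each of its members meets $\wh U$ for every standard set $U$ with support contained in $A$. These intersections are then infinite. By Fact \ref{hats}, the cofinite filter is $\Lambda$-dense.

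Fix a clopen set $Q$ with $\emptyset\ne Q\subsetneq M$. Let $\Sigma$ be the set of all sequences $\sigma=(\sigma_n)_{n\in N}$ of nonnegative measures of mass at most $1$ on the countable set $D$. Then $|\Sigma|=\con$. For $\sigma\in\Sigma$ and $\gamma<\con$ let
\[ Y(\sigma,\gamma)=\{n\in N\colon\sigma_n(u_\gamma^{-1}[Q])>1/2\}. \]

\begin{prop}\label{filter}
For every $\Lambda$-dense filter $\cF_0$ there are a selector $A$ and an $A$-dense filter $\cF\supseteq\cF_0$ with the following property. For each $\sigma\in\Sigma$ there are $\lambda=(\gamma,i)\in A$, a standard set $P$ with support contained in $A\setminus\{\lambda\}$, and $F\in\cF$, such that $F\cap\wh P$ is either contained in $Y(\sigma,\gamma)$ or disjoint from it.
\end{prop}

\begin{proof}
Enumerate $\Sigma=\{\sigma^\zeta\colon\zeta<\con\}$. We build increasing sequences of sets $\Gamma_\zeta\subseteq\con$, selectors $A_\zeta\subseteq\Gamma_\zeta\times\omega$ and filters $\cF_\zeta$, for $\zeta\le\con$, starting from $\Gamma_0=A_0=\emptyset$ and taking unions at limit stages. Each step adds finitely many elements to $\Gamma_\zeta$. The sets
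\[ \Lambda_\zeta=A_\zeta\cup\big((\con\setminus\Gamma_\zeta)\times\omega\big) \]
will decrease, and $\cF_\zeta$ will be $\Lambda_\zeta$-dense. These requirements are preserved at limit stages.

At stage $\zeta<\con$ pick $\gamma\notin\Gamma_\zeta$ and let $Y=Y(\sigma^\zeta,\gamma)$. We will define $\lambda=(\gamma,i)$, $P$, $F$ and $\Gamma_{\zeta+1}$. Then we put $A_{\zeta+1}=A_\zeta\cup\{\lambda\}$ and let $\cF_{\zeta+1}$ be generated by $\cF_\zeta$ and $F$.

If $\cF_\zeta$ and $Y$ generate a $\Lambda_\zeta$-dense filter, let $\lambda=(\gamma,0)$, $F=Y$ and $\Gamma_{\zeta+1}=\Gamma_\zeta\cup\{\gamma\}$, and let $P$ be the whole space, with empty support.

Otherwise there are $E\in\cF_\zeta$ and a standard set $U$ with support $a\subseteq\Lambda_\zeta$ such that $E\cap\wh U\cap Y=\emptyset$. Shrinking $U$, we may assume that it is as in Lemma \ref{free}. Choose $i$ with $\lambda=(\gamma,i)\notin a$, and put
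\[ P=U|(a\cap A_\zeta),\qquad F=N\setminus(\wh P\cap Y). \]
Obtain $\Gamma_{\zeta+1}$ by adding to $\Gamma_\zeta$ the ordinal $\gamma$ and the first coordinates of the elements of $a$. Thus $\Lambda_{\zeta+1}\cap a=A_\zeta\cap a$.

To check that $\cF_{\zeta+1}$ is $\Lambda_{\zeta+1}$-dense, take $E'\in\cF_\zeta$ and a standard set $V$ with support contained in $\Lambda_{\zeta+1}$. We work in $Z^{\Lambda_\zeta}$ and use Lemma \ref{base} and Fact \ref{hats}.
\begin{itemize}
\item If $V\not\subseteq P$, take a standard set $V'\subseteq V\setminus P$. The infinite set $E'\cap\wh{V'}$ is almost contained in $E'\cap F\cap\wh V$.
\item If $V\subseteq P$, then $V\cap U\ne\emptyset$ by Lemma \ref{free}, since $V$ does not depend on the coordinates in $a\setminus A_\zeta$. Take a standard set $V'\subseteq V\cap U$. The infinite set $E\cap E'\cap\wh{V'}$ has finite intersection with $Y$, so it is almost contained in $E'\cap F\cap\wh V$.
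\end{itemize}
This completes the recursion, and $A=A_\con$, $\cF=\cF_\con$ are as required.
\end{proof}

Let $A$ and $\cF$ be given by Proposition \ref{filter}, and let $\varphi$ be given by Proposition \ref{completion}. Every nonzero element of $\RO(Z^A)$ contains a standard set, so Lemma \ref{retract} applies. It identifies the Stone space of $\RO(Z^A)$ with a retract $K$ of $N^*$ so that
\begin{equation}\label{pi}
\pi_K(F)=K\quad\text{and}\quad\pi_K(\wh U)=U
\end{equation}
for $F\in\cF$ and for standard sets $U$ with support contained in $A$. By Lemma \ref{separable} the algebra $\RO(Z^A)$ is $\sigma$-centered, so $K$ is separable. We say that $K$ is \emph{obtained from} the frame and the filter $\cF_0$.

\begin{thm}\label{obstruction}
Let $K$ be as above, and let $(\mu_n)_{n\in N}$ be an extending sequence for $K$. Let $\mu=\sum_nc_n\mu_n$, where $c_n>0$ and $\sum_nc_n=1$. Then some continuous map $K\to M$ carries $\mu$ to a measure which is not singular.
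\end{thm}

\begin{proof}
Suppose that all such images of $\mu$ are singular. For $\lambda\in A$ let $h_\lambda\colon K\to2^\omega\times M$ be the continuous map dual to the homomorphism which sends a clopen set $C$ to $\{(x,s,y)\in Z^A\colon(x,s_\lambda)\in C\}$. The first coordinate of $h_\lambda$ does not depend on $\lambda$, and we call it $h\colon K\to2^\omega$. Let $b(\xi,k)$ be the clopen subset of $K$ corresponding to $\{(x,s,y)\colon y(\xi)=k\}$.

\begin{claim}\label{deviation}
There is $\alpha<\omega_1$ such that $\mu$-almost every $p\in K$ satisfies $p\notin b(\xi,e_\alpha(\xi))$ for infinitely many $\xi<\alpha$.
\end{claim}

For each $\xi$ the sets $b(\xi,k)$ are disjoint. So for each $l<\omega$ there is $k_l(\xi)$ such that $\mu(b(\xi,k))<2^{-l}$ for all $k>k_l(\xi)$. Choose a countably infinite $I_l\subseteq\omega_1$ on which $k_l$ is constant, and a countable ordinal $\alpha$ containing all $I_l$. Since $e_\alpha$ is injective, we can pick distinct $\xi_l\in I_l$ with $e_\alpha(\xi_l)>k_l(\xi_l)$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in only finitely many of the sets $b(\xi_l,e_\alpha(\xi_l))$. This proves the claim.

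\begin{claim}\label{graph}
For $\lambda\in A$ let $E_\lambda=\{n\colon\mu_n(h_\lambda^{-1}[G_\lambda])>3/4\}$. Then $\pi_K(E_\lambda)=K$.
\end{claim}

Let $\nu$ be the image of $\mu$ under $h_\lambda$, and let $L\in\cL$ witness that the marginal of $\nu$ on $M$ is singular. Enumerate $G_\lambda$, and choose a clopen set $C_j$ containing its first $j$ points with $\nu(C_j\setminus G_\lambda)<2^{-j}$. Then
\[ H_j=C_j\cup\{(x,s)\colon s(j)\in L_j\} \]
defines a $\lambda$-test, and $\nu$-almost every point outside $G_\lambda$ lies in only finitely many $H_j$.

Take $\alpha$ from Claim \ref{deviation}. For a finite partial function $q$ from $\alpha$ to $\omega$ let $U_q$ be the standard set of height $\alpha$ and support $\{\lambda\}$ given by the full box, $q$ and $H$. For every $\xi\in\alpha\setminus\dom q$ we have, in $K$,
\[ U_q\subseteq b(\xi,e_\alpha(\xi))\cup h_\lambda^{-1}[H_{e_\alpha(\xi)}]. \]
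So for $\mu$-almost every $p\in U_q$ the point $h_\lambda(p)$ lies in infinitely many $H_j$. Hence $\mu(U_q\setminus h_\lambda^{-1}[G_\lambda])=0$, and the same holds for each $\mu_n$. Therefore $E_\lambda\supseteq\{n\colon\mu_n(U_q)>3/4\}$, and Lemma \ref{extending} gives $\pi_K(E_\lambda)\supseteq U_q$.

By (T1), every $(x,s,y)\in Z^A$ with $(x,s_\lambda)\in G_\lambda$ lies in some $U_q$. Such points are dense in $Z^A$ by Lemma \ref{separable}. So the sets $U_q$ have supremum $1$ in $\RO(Z^A)$, and the claim follows.

\medskip
Define $\sigma\in\Sigma$ by $\sigma_n(B)=\mu_n(h^{-1}[B])$ for $B\subseteq D$. Take $\lambda=(\gamma,i)$, $P$ and $F$ from Proposition \ref{filter}, and let $Y=Y(\sigma,\gamma)$ and $b=h_\lambda^{-1}[2^\omega\times Q]$. The sets $b$ and $h^{-1}[u_\gamma^{-1}[Q]]$ have the same trace on $h_\lambda^{-1}[G_\lambda]$. Hence
\[ |\sigma_n(u_\gamma^{-1}[Q])-\mu_n(b)|<1/4\quad\text{for }n\in E_\lambda, \]
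and so
\[ E_\lambda\cap\{n\colon\mu_n(b)>3/4\}\subseteq E_\lambda\cap Y\subseteq\{n\colon\mu_n(b)>1/4\}. \]
By Claim \ref{graph} and Lemma \ref{extending}, $\pi_K(Y)=b$. By \eqref{pi}, $\pi_K(F\cap\wh P)=P$. So $P$ is either contained in $b$ or disjoint from it. But $b$ is defined in $Z^A$ by the condition $s_\lambda\in Q$, while $P$ is nonempty and does not depend on $s_\lambda$. This is a contradiction.
\end{proof}

\section{Applications}

\subsection{Retracts of $\omega^*$ which are not retracts of $\beta\omega$}

We can now answer the question of Hart and van Mill.

\begin{thm}\label{main}
There is a separable closed set $K\subseteq\omega^*$ which is a retract of $\omega^*$ and has no regular extension operator to $\beta\omega$. In particular, $K$ is not a retract of $\beta\omega$.
\end{thm}

\begin{proof}
Let $K$ be obtained from the capturing frame and the cofinite filter. It is a separable retract of $N^*$. By Lemma \ref{singular} and Theorem \ref{obstruction} it has no extending sequence.
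\end{proof}

A space is an \emph{absolute retract of $\beta\omega$} if it embeds in $\beta\omega$ and all its copies there are retracts (see \cite{HvM}). We do not know whether this is the only obstacle to a placement as above.

\begin{prob}
Let $X$ be a nonempty separable closed subspace of $\beta\omega$ which is not an absolute retract of $\beta\omega$. Does $X$ have a copy in $\omega^*$ which is a retract of $\omega^*$ but not of $\beta\omega$?
\end{prob}

\subsection{Complemented ideals of $\ell_\infty$}

The word ``regular'' can be dropped from Theorem \ref{main} for a general reason. The first step of the following proof is an observation of Kubi\'s, see \cite[Section 5]{DP}.

\begin{thm}\label{regular}
If a nonempty closed set $K\subseteq\beta\omega$ has an extension operator, then it has a regular extension operator.
\end{thm}

\begin{proof}
Let the operator be given by a bounded sequence $(\tau_n)$ of signed measures on $K$. The measure $\sum_n2^{-n}|\tau_n|$ is positive on every nonempty clopen set, so $K$ is ccc.

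For a bounded sequence $\mu=(\mu_n)$ of nonnegative measures on $K$, a point $p\in K$ and a clopen $b\subseteq K$, write
\[ \mu_p(b)=\lim_{n\to p}\mu_n(b),\qquad d_\mu(p)=\inf\{\mu_p(b)\colon b\text{ clopen},\ p\in b\}. \]
Since $p\mapsto\mu_p(b)$ is continuous, $d_\mu$ is upper semicontinuous. For $\mu_n=|\tau_n|$ we have $d_\mu\ge1$. By Lemma \ref{extending}, it suffices to find a sequence of \emph{probability} measures with $d_\mu=1$.

Suppose that $d_\mu\ge\delta$ on $K$ and $0<\eta<\delta$. We first construct a sequence $\nu$ of probability measures such that $d_\nu\ge1-\eta/\delta$ and, if all $\mu_n$ are probability measures, also
\begin{equation}\label{close}
\sup_n\|\nu_n-\mu_n\|\le2(1-\delta+\eta).
\end{equation}

Every nonempty clopen set $a$ contains a nonempty clopen set $b$ such that, for some $c\ge\delta$,
\begin{equation}\label{flat}
c\le d_\mu(p)\le\mu_p(b)<c+\eta\quad\text{for all }p\in b.
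\end{equation}
Indeed, let $c=\inf_ad_\mu$. Choose $p_0\in a$ and a clopen $b'$ with $p_0\in b'\subseteq a$ and $\mu_{p_0}(b')<c+\eta$. Then take a clopen neighbourhood $b\subseteq b'$ of $p_0$ on which $\mu_p(b')<c+\eta$.

As $K$ is ccc, there is a countable disjoint family of clopen sets $b_k$ with dense union, each satisfying \eqref{flat} with some $c_k\ge\delta$. Choose disjoint sets $B_k\subseteq\omega$ such that $\pi_K(B_k)=b_k$ and $\mu_n(b_k)>c_k-\eta$ for $n\in B_k$. For $n\in B_k$ put
\[ \nu_n=\frac{\mu_n(\,\cdot\,\cap b_k)}{\mu_n(b_k)}. \]
For the remaining $n$ let $\nu_n=\mu_n$ if this is a probability measure, and let $\nu_n$ be any probability measure otherwise. If $p\in b_k$ and $a$ is a clopen neighbourhood of $p$, then
\[ \nu_p(a)=\frac{\mu_p(a\cap b_k)}{\mu_p(b_k)}\ge\frac{c_k}{c_k+\eta}\ge1-\frac\eta\delta. \]
So $d_\nu\ge1-\eta/\delta$ on a dense set, and hence everywhere by upper semicontinuity. If $\mu_n$ is a probability measure and $n\in B_k$, then $\|\nu_n-\mu_n\|=2(1-\mu_n(b_k))$. This gives \eqref{close}.

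Apply this construction to $(|\tau_n|)$ with $\delta=1$ and $\eta=1/2$. We get a sequence $\mu^1$ of probability measures with $d_{\mu^1}\ge1/2$. Given $\mu^i$ with $d_{\mu^i}\ge1-2^{-i}$, apply it with $\delta=1-2^{-i}$ and $\eta=2^{-i-2}$. We get $\mu^{i+1}$ with
\[ d_{\mu^{i+1}}\ge1-2^{-i-1},\qquad\sup_n\|\mu^{i+1}_n-\mu^i_n\|\le2^{2-i}. \]
Thus $\mu^i_n$ converges in norm to a probability measure $\mu_n$, uniformly in $n$, and $d_\mu=1$.
\end{proof}

Let $\cI$ be a proper ideal on $\omega$ containing $\Fin$, and let $K_\cI=\{p\in\omega^*\colon p\cap\cI=\emptyset\}$. The space
\[ c_{0,\cI}=\{f\in\ell_\infty\colon\{n\colon|f(n)|>\varepsilon\}\in\cI\text{ for every }\varepsilon>0\} \]
is the kernel of the restriction map $R\colon\ell_\infty\to C(K_\cI)$. So it is complemented in $\ell_\infty$ if and only if $K_\cI$ has an extension operator. It is shown in \cite[Section 5]{RRU} that every projection of $\ell_\infty$ onto $c_{0,\cI}$ has norm at least $2$. Question 5.12 of that paper asks whether the infimum of these norms, when there is a projection, can be larger than $2$.

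\begin{cor}\label{two}
If $c_{0,\cI}$ is complemented in $\ell_\infty$, then it is the range of a projection of norm $2$.
\end{cor}

\begin{proof}
Let $T$ be a regular extension operator for $K_\cI$. Then $\mathrm{Id}-TR$ is a projection onto $c_{0,\cI}$ of norm at most $2$.
\end{proof}

\begin{cor}\label{ideal}
The set $K$ of Theorem \ref{main} has no extension operator to $\beta\omega$. Consequently, there is an ideal $\cI\supseteq\Fin$ such that
\begin{enumerate}
\item $\cI$ is an intersection of countably many maximal ideals, and $\ell_\infty/c_{0,\cI}$ embeds isometrically into $\ell_\infty$;
\item $c_{0,\cI}/c_0$ is complemented in $\ell_\infty/c_0$;
\item $c_{0,\cI}$ is not complemented in $\ell_\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{main} and \ref{regular}. Let $\cI$ be the kernel of $\pi_K$. Then $K_\cI=K$, which gives (3). If $\{p_k\colon k<\omega\}$ is dense in $K$, then $\cI$ is the intersection of the ideals dual to the $p_k$, and $f\mapsto(f(p_k))_k$ embeds $C(K)$ isometrically into $\ell_\infty$. This is (1). If $r\colon\omega^*\to K$ is a retraction, then $f\mapsto f-f\circ r$ projects $C(\omega^*)=\ell_\infty/c_0$ onto $c_{0,\cI}/c_0$. This is (2).
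\end{proof}

\begin{remark}\label{conflict}
The introductions of \cite{RU} and \cite{RRU} report a theorem of Hru\v s\'ak and S\'aenz according to which $c_{0,\cI}$ is complemented in $\ell_\infty$ if and only if $\ell_\infty/c_{0,\cI}$ embeds isomorphically into $\ell_\infty$. We know this statement only from these two accounts. It is also asserted in \cite{RU} that complementation is preserved by countable intersections of ideals. Corollary \ref{ideal} refutes the latter assertion, and the ``if'' part of the former in the form in which it is reported. The quotient may embed into $\ell_\infty$ although no embedding is a right inverse of the quotient map.
\end{remark}

\subsection{Extension operators without retractions}

In the escaping frame, Lemma \ref{singular} and Theorem \ref{obstruction} exclude only purely atomic extending sequences. We show that a suitable initial filter provides a diffuse one. The measures below are modelled on those used in \cite[Section 5.2]{BI}.

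\begin{thm}\label{second}
There is a separable closed set $K\subseteq\omega^*$ which is a retract of $\omega^*$ and has a regular extension operator to $\beta\omega$, but is not a retract of $\beta\omega$.
\end{thm}

\begin{proof}
We use the escaping frame. Define $y_m\in\omega^{\omega_1}$ by $y_m(\xi)=t_{\xi+1}(m)(\xi)$. By Lemma \ref{tree}, if $J\subseteq\alpha<\omega_1$ is finite, then $y_m\res J=t_\alpha(m)\res J$ for almost all $m$.

For $n=(m,i)\in N$ choose a random point $(x,s,y_m)$ of $Z^\Lambda$ as follows. Start with $(x,s)=w_i$, and replace all values $s_\lambda(j)$ with $\lambda\in\Lambda$ and $j\ge i$ by independent uniformly distributed elements of $M_j$. Let $\rho_n$ be the distribution of this point. It is a product measure, and it is defined on the algebra generated by the standard sets. For a standard set $U$ and $\varepsilon>0$ let
\[ F(U,\varepsilon)=\{n\in N\colon n\notin\wh U\text{ or }\rho_n(U)>1-\varepsilon\}. \]

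We claim that these sets, together with the cofinite sets, generate a $\Lambda$-dense filter $\cF_0$. Let $U_1,\dots,U_k,V$ be standard sets and let $\varepsilon>0$. We must show that $\wh V\cap\bigcap_lF(U_l,\varepsilon)$ is infinite. Shrinking $V$, we may assume that for each $l$ it is contained in $U_l$ or disjoint from $U_l$. By Fact \ref{hats} it is then enough to find infinitely many $n\in\wh V$ with $\rho_n(V)>1-\varepsilon$.

Let $V$ be given by $\alpha$, $a$, $W$, $q$ and tests $H^\lambda$, and let the summable slalom $S_\lambda$ witness (T2) for $H^\lambda$. Choose $i$ such that $w_i\in W$, each $W_\lambda$ depends only on coordinates below $i$, and
\[ \sum_{\lambda\in a}\sum_{j\ge i}\frac{|S_\lambda(j)|}{2^{j+1}}<\varepsilon. \]
Let $t\in T_\alpha$ agree with $q$ on $\dom q$ and with $e_\alpha$ elsewhere. There are infinitely many $m\ge i$ such that $t_\alpha(m)=t$ and $y_m$ agrees with $t$ on the finite set $\dom q\cup\{\xi<\alpha\colon e_\alpha(\xi)<i\}$. For such $m$ we have $n=(m,i)\in\wh V$. The random point always satisfies $(x,s)\in W$, $q\subseteq y_m$, and the conditions \eqref{standard} with $e_\alpha(\xi)<i$. It satisfies the remaining conditions as soon as $s_\lambda(j)\notin S_\lambda(j)$ for all $\lambda\in a$ and $j\ge i$. Hence $\rho_n(V)>1-\varepsilon$, and the claim is proved.

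Let $K$ be obtained from the escaping frame and $\cF_0$, with selector $A$. It is a separable retract of $N^*$. Restrict $\rho_n$ to the algebra generated by the standard sets with support contained in $A$, which is a subalgebra of $\RO(Z^A)$. Extend it to a finitely additive probability measure on $\RO(Z^A)$, and let $\mu_n$ be the corresponding Radon measure on $K$. For every such standard set $U$, \eqref{pi} gives
\[ U=\pi_K(\wh U\cap F(U,\varepsilon))\subseteq\pi_K(\{n\colon\mu_n(U)>1-\varepsilon\}). \]
These sets $U$ form a $\pi$-base of $K$, so $(\mu_n)$ is an extending sequence by Lemma \ref{extending}.

On the other hand, a retraction of $\beta N$ onto $K$ would give an extending sequence of Dirac measures. The measure $\mu$ of Theorem \ref{obstruction} and all its images would then be purely atomic. By Lemma \ref{singular} this contradicts Theorem \ref{obstruction}.
\end{proof}

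\end{document}
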